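\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Smooth compactifications of affinoid varieties via perturbation}
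\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth morphism of affinoid varieties over any non-archimedean field is, Zariski locally on the target, the restriction of a smooth projective morphism to an open subset. Resolution of singularities is not used. In positive residue characteristic, we show that every \'etale morphism of affinoid varieties is the restriction of a finite \'etale cover of the whole target. We also prove a global statement of this kind in higher relative dimension, over fields of positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Nagata and Hironaka, a smooth variety in characteristic zero is an open subset of a smooth proper one. The corresponding statement for families is false: fibers can degenerate at infinity, and one only obtains a smooth compactification over a dense open subset of the base, which one cannot choose.

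In rigid analytic geometry, Huber's universal compactification \cite[Section 5.1]{huber} (see also \cite{kobak}) is available for all quasi-compact separated spaces, but it is not of finite type. We study here the compactification problem inside rigid varieties: \emph{when is a smooth morphism $X\to S$ the restriction of a smooth proper one to an open subset?}

Affinoid curves embed in projective curves by van der Put \cite{vdp}, and L\"utkebohmert \cite[Section 5]{lut} treated families of curves locally for the \'etale topology. In higher dimension, one can algebraize a smooth affinoid following Elkik \cite{elkik} and then resolve the singularities of a projective closure. This depends on resolution of singularities and, even in characteristic zero, gives no smoothness over a prescribed point of the base. Our first result has neither restriction (see Theorem \ref{main}).

\begin{thm*}
Let $X\to S=\Sp A$ be a smooth morphism of affinoid varieties of pure relative dimension over a non-archimedean field, and let $\Sigma\subset\Spec A$ be finite. Then $X$ is open in the analytification of a projective $A$-scheme which is smooth over a Zariski neighborhood of $\Sigma$.
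\end{thm*}

The base may be singular or non-reduced, and the source is not localized. In residue characteristic zero, it is necessary to shrink the base even for \'etale maps. In positive residue characteristic, wild ramification leaves enough room to avoid this (see Theorems \ref{etale} and \ref{global}).

\begin{thm*}
Let $X\to S$ be a morphism of affinoid varieties over a non-archimedean field $K$ of residue characteristic $p>0$.
\begin{enumerate}
\item If $X\to S$ is \'etale, then $X$ is open in a finite \'etale cover of $S$.
\item If $K$ has characteristic $p$ and $X$ is \'etale over $\A^{d,\an}\times S$ with $d\geq1$, then $X$ is open in a projective complete intersection which is smooth over all of $S$.
\end{enumerate}
\end{thm*}

The first statement is a form of Zariski's main theorem in which the finite map has no ramification. It should be compared with the extension theorem for covers of curves in \cite{garuti}, where branch points are allowed. We obtain the following consequences.
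\begin{enumerate}
\item A smooth affinoid variety in characteristic $p$ is open in a smooth projective variety that lifts to characteristic zero (Corollary \ref{lift}).
\item In positive residue characteristic, every \'etale covering of an affinoid variety is refined by an open covering of a single finite \'etale cover (Corollary \ref{refine}).
\item In positive residue characteristic, an \'etale map of connected affinoid varieties is injective on fundamental groups. This applies for instance to an annulus inside a disc (Corollary \ref{pi1}).
\end{enumerate}

Every proof rests on the fact that a smooth affinoid does not change when its equations are slightly perturbed, a principle we take from Elkik. Recording the normal bundle by a map to a variety of projectors is an idea from the real algebraic geometry of Nash and Tognoli \cite{nash,tognoli}; a complex analogue of the case where $S$ is a point is due to Stout \cite{stout}. Adding $p$-th powers to gain finiteness while keeping \'etaleness goes back to Abhyankar. It was used by Kedlaya \cite{kedlaya} and, for affinoids, by Achinger \cite{achinger} to replace an \'etale map to affine space or to a polydisc by a finite \'etale one. Here the map is fixed and its source is enlarged instead. Approximate roots are extracted by \'etale equations in a similar way in \cite[Theorem 4.9]{scholze}.

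Our answer is complete locally on the base, and complete for \'etale maps. It is only partial for the global question in relative dimension $d\geq1$: we do not settle it in mixed characteristic, nor in characteristic $p$ without \'etale coordinates.

Section \ref{secpert} contains the perturbation statement, and Section \ref{secmain} the proof of the first theorem. The two parts of the second theorem are proved in Sections \ref{secet} and \ref{secglob}. Section \ref{secex} gives two counterexamples which explain our hypotheses.

\section{Perturbing the equations of a smooth affinoid variety}
\label{secpert}

The following notation is in force up to the end of Section \ref{secglob}.

\begin{assu}
The field $K$ is complete for a non-trivial non-archimedean absolute value, and $\pi\in K$ satisfies $0<|\pi|<1$. We fix a smooth morphism $X=\Sp B\to S=\Sp A$ of $K$-affinoid varieties, of pure relative dimension $d$.
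\end{assu}

We write $\B^N$ for the closed unit polydisc. Affinoid algebras carry residue norms, and finite modules over them carry their canonical Banach topology. Derivatives are always relative to $S$.

\begin{rmk}\label{open}
An \'etale morphism of affinoid varieties which is injective on $\bar K$-points is an open immersion. Indeed, it is injective and induces isomorphisms on completed local rings, so it identifies its source with an affinoid subdomain \cite[Sections 7.3.3 and 8.2.1]{BGR}.
\end{rmk}

We use Newton's method in the following form.

\begin{lemma}\label{newton}
Let $R$ be an affinoid algebra, $L$ a finite projective $R$-module and $F\in L\langle u_1,\dots,u_n\rangle$. Suppose that $F(0)=0$ and that the linear part $\ell\colon R^n\to L$ of $F$ is surjective. Given $0<\epsilon\leq1$, every $F'$ close enough to $F$ has a zero $u\in R^n$ with $|u|\leq\epsilon$ at which its derivative is surjective.
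\end{lemma}

\begin{proof}
Choose an $R$-linear section $\lambda$ of $\ell$ and write $F'(\lambda w)=w+\rho(w)$, so that
\[
\rho(w)=(F-\ell)(\lambda w)+(F'-F)(\lambda w).
\]
Put $\delta=|F'-F|$. On a small ball $|w|\leq r$ the map $\rho$ is bounded by $C(r^2+\delta)$, and its Lipschitz constant and its derivative are bounded by $C(r+\delta)$, where $C$ depends only on $F$ and $\lambda$. If $r$ is small and $\delta$ is small with respect to $r$, then $-\rho$ is a contraction of this ball. Its fixed point $w$ gives the zero $u=\lambda w$. The operator $dF'(u)\circ\lambda$ is at distance less than $1$ from the identity, hence invertible.
\end{proof}

We will embed $X$ in one of two kinds of ambient space.

\begin{dfn}\label{ambient}
Let $N=d+c$ with $c\geq1$. We consider the following data $(M,G,E,W)$.
\begin{enumerate}
\item[(a)] The variety $M$ is $\A^N$, the group $G=\G_a^N$ acts by translations, $E$ is the trivial bundle of rank $c$, and $W=\B^N\times S$.
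\item[(b)] Let $I$ be the variety of idempotent $N\times N$ matrices $e$ of rank $c$. We put $M=\A^N\times I$, on which $G=\G_a^N\times\GL_N$ acts by translation on the first factor and conjugation on the second. We put $E=\im(e)\oplus T_I$. The affinoid $W\subset M^{\an}\times S$ is defined by $|x_i|\leq1$ and $|e_{jk}|\leq|\pi|^{-\nu}$, for some integer $\nu\geq0$.
\end{enumerate}
A section $s\in E(W)$ is a \emph{transverse equation} for a closed immersion $\iota\colon X\to W$ over $S$ if $\iota^*s=0$ and $ds\colon\iota^*T_M\to\iota^*E$ is surjective. We denote the zero locus of $s$ by $Z(s)$.
\end{dfn}

In both cases $M$ is smooth and affine, $E$ is $G$-equivariant, and $\dim M-\rk E=d$. The Lie algebra of $G$ surjects onto every tangent space of $M$. Since $W$ is a Weierstrass domain, $E(M)\otimes_KA$ has dense image in $E(W)$.

\begin{prop}\label{perturb}
Let $s$ be a transverse equation for $\iota\colon X\to W$.
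\begin{enumerate}
\item The map $X\to Z(s)$ is an open immersion.
\item Every $s'\in E(W)$ close enough to $s$ is a transverse equation for some closed immersion $\iota'\colon X\to W$ over $S$.
\end{enumerate}
\end{prop}

\begin{proof}
At the points of $X$, the space $Z(s)$ is smooth over $S$ of relative dimension $d$. A closed immersion between smooth $S$-spaces of equal relative dimension is \'etale, so the first claim follows from Remark \ref{open}.

Let $n=\dim G$. Define $\gamma\colon\B^n\to G^{\an}$ by $\gamma(a)=a$ in case (a) and by $\gamma(a,b)=(a,1+\pi b)$ in case (b). Its image preserves $W$. Put $L=\Gamma(X,\iota^*E)$. Each $s'\in E(W)$ defines a series
\[
F_{s'}(u)=\gamma(u)^{-1}\cdot s'(\gamma(u)\cdot\iota)\in L\langle u_1,\dots,u_n\rangle,
\]
which depends continuously on $s'$. We have $F_s(0)=0$. The linear part of $F_s$ is the composite of the surjections $B^n\to\Gamma(X,\iota^*T_M)$ and $ds$. By Lemma \ref{newton}, if $s'$ is close to $s$ then $F_{s'}$ has a small zero $u\in B^n$ with surjective derivative.

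Put $\iota'=\gamma(u)\cdot\iota$. Then $\iota'^*s'=0$. The derivative of $F_{s'}$ at $u$ factors through $ds'$ along $\iota'$, so the latter is surjective. Finally, $\iota^*$ and $\iota'^*$ are obtained from one bounded map $\mcO(W)\to B\langle u_1,\dots,u_n\rangle$ by evaluation at $0$ and at $u$. They are therefore close in operator norm. Surjectivity is an open condition on maps of Banach spaces, so $\iota'$ is a closed immersion.
\end{proof}

Case (b) is designed so that transverse equations always exist.

\begin{prop}\label{exist}
There are data of type (b) and a closed immersion $X\to W$ having a transverse equation. If $\Omega^1_{X/S}$ is stably free, one can use data of type (a).
\end{prop}

\begin{proof}
Choose a closed immersion $i\colon X\to\B^N\times S$ with $N>d$. As $X$ is affinoid, $T_{X/S}$ is a direct summand of $\mcO_X^N$. Let $e$ be an idempotent matrix over $B$ with kernel $T_{X/S}$, so that the normal bundle $N_i$ is isomorphic to $\im(e)$. For large $\nu$, the pair $\iota=(i,e)$ is a closed immersion into $W$. The sequence
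\[
0\to\iota^*T_I\to N_\iota\to N_i\to0
\]
splits, hence $N_\iota\cong\iota^*E$.

Let $J\subset\mcO(W)$ be the ideal of $X$. Since $E^\vee(W)$ is projective, the surjection $E^\vee(W)\to J/J^2$ given by this isomorphism lifts to a map $E^\vee(W)\to J$. The corresponding section of $E$ is a transverse equation.

If $\Omega^1_{X/S}$ is stably free, so is $N_i$. It becomes free after adding some coordinates equal to zero to $i$. Lifts of a basis of the conormal module then form a transverse equation of type (a).
\end{proof}

\section{The compactification}
\label{secmain}

Our goal is now the following statement.

\begin{thm}\label{main}
Let $\Sigma$ be a finite subset of $\Spec A$. There are a projective $A$-scheme $P$, an open immersion $X\to P^{\an}$ over $S$ and an open subset $U\subset\Spec A$ containing $\Sigma$, with the following properties.
\begin{enumerate}
\item The map $P_U\to U$ is smooth of relative dimension $d$. If $d\geq1$, its geometric fibers are connected.
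\item It is a base change of a smooth projective scheme over an open subscheme of an affine space over $\Z$.
\item If $\Omega^1_{X/S}$ is stably free, then $P_U$ is a complete intersection in $\PP^N_U$.
\end{enumerate}
\end{thm}

The ambient spaces have explicit compactifications over $\Z$. In case (a) we take $\bar M=\PP^N$. In case (b) we take
\[
\bar M=\PP^N\times\Gr(c,N)\times\Gr(d,N),
\]
where $I$ is embedded by $e\mapsto(\im e,\ker e)$. If $\mathcal S_1$ and $\mathcal S_2$ are the tautological subbundles, then $I$ is the locus where the determinant of $\mathcal S_1\oplus\mathcal S_2\to\mcO^N$ does not vanish. Thus in both cases $M$ is the non-vanishing locus of a section $h$ of a very ample line bundle $\mcO(1)$. The bundle $E$ extends to $\bar M$: in case (b) we use the sum of $\mathcal S_1$ and the tangent bundles of the Grassmannians.

We need the standard Bertini theorem for vector bundles. We include the argument to make clear that it holds in every characteristic.

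\begin{lemma}\label{bertini}
Let $n$ be large. The group $V=H^0(\bar M,E(n))$ is free and commutes with base change. The associated affine space $\mathbf V$ has an open subscheme $\Omega$, meeting every fiber over $\Spec\Z$, above which the universal zero locus is smooth of relative dimension $d$. Its geometric fibers are connected if $d\geq1$.
\end{lemma}

\begin{proof}
The first claim is Serre vanishing. Let $m$ be the relative dimension of $\bar M$ and $r=m-d$ the rank of $E$. The pairs $(z,v)$ such that $v(z)=0$ and $dv(z)$ is not surjective form a closed subset of $\bar M\times\mathbf V$. Let $\Omega$ be the complement of its projection to $\mathbf V$, which is open by properness.

Let $k$ be an algebraically closed field and $z\in\bar M(k)$. Since $E(n-1)$ is globally generated and $\mcO(1)$ is very ample, $V\otimes k$ surjects onto the first order jets of $E(n)$ at $z$. The two conditions at $z$ therefore have codimension $r+(m-r+1)=m+1$ in $\mathbf V_k$. As $z$ varies in dimension $m$, the set $\Omega_k$ is non-empty.

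By Serre duality and Serre vanishing over $\Z$, for large $n$ the bundles $\bigwedge^iE(n)^\vee$ with $1\leq i\leq r$ have no cohomology on $\bar M_k$ in degrees less than $m$. If $r<m$, the Koszul resolution gives $H^0(Z(v),\mcO)=k$ for every $v\in\Omega(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $W$ and a transverse equation $s$ by Proposition \ref{exist}, of type (a) if $\Omega^1_{X/S}$ is stably free. The module $E(M_K)$ is the union of the spaces $h^{-n}H^0(\bar M_K,E(n))$. By density and Proposition \ref{perturb}, we may assume $s=h^{-n}v_0$ with $v_0\in V\otimes A$, where $n$ is as in Lemma \ref{bertini}. By the same proposition, there is a ball $D\subset V\otimes K$ around zero such that $X$ is open in the zero locus of $v_0+v$ in $W$ for all $v\in D$.

Embed the residue fields of the points $\sigma\in\Sigma$ in a common extension $k$ of $K$. The conditions $v_0(\sigma)+v\in\Omega$ for $\sigma\in\Sigma$ define a non-empty open subset of $\mathbf V_k$. The ball $D$ is a product of infinite subsets of $k$, so it is Zariski dense in $\mathbf V_k$. We can therefore choose $v\in D$ satisfying all these conditions.

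Let $P\subset\bar M_A$ be the zero locus of $v_0+v$, and let $U$ be the preimage of $\Omega$ under $v_0+v\colon\Spec A\to\mathbf V$. All the assertions follow from Lemma \ref{bertini}.
\end{proof}

\begin{cor}\label{lift}
Every smooth $K$-affinoid variety is open in the analytification of a smooth projective $K$-scheme $P$. One can choose $P$ so that it lifts to a smooth projective scheme over every local ring with residue field $K$.
\end{cor}

\begin{proof}
We can treat the connected components separately. Apply the theorem with $A=K$. A $K$-point of $\Omega$ lifts to a point of $\mathbf V$ over the local ring, and this lift lies in $\Omega$ because $\Omega$ is open.
\end{proof}

\section{\'Etale maps in positive residue characteristic}
\label{secet}

In this section the residue characteristic of $K$ is $p>0$. The characteristic of $K$ itself may be $0$ or $p$.

\begin{thm}\label{etale}
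If $X\to S$ is \'etale, there is an open immersion over $S$ from $X$ to a finite \'etale $S$-space.
\end{thm}

We first prove this for a finite \'etale cover of $X$.

\begin{prop}\label{preetale}
If $X\to S$ is \'etale, there are a finite \'etale surjection $X'\to X$, a finite \'etale map $T\to S$ and an open immersion $X'\to T$ over $S$.
\end{prop}

\begin{proof}
Step 1. We choose equations. By Proposition \ref{exist}, some closed immersion $X\to\B^N\times S$ has a transverse equation with $N$ components. We approximate them by polynomials and add small terms of higher degree. By Proposition \ref{perturb}, we obtain a closed immersion $y=(y_1,\dots,y_N)\colon X\to\B^N\times S$ with a transverse equation $g=(g_1,\dots,g_N)$ of the form
\[
g_i=\epsilon Y_i^n+(\text{terms of total degree less than }n)\in A[Y_1,\dots,Y_N],
\]
where $\epsilon\in K^\times$ and $n\geq2$. We give $B$ the residue norm from $A\langle Y\rangle$, so that $|y_i|\leq1$.

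The shape of $g_i$ gives a constant $R\geq1$ with the following property: over any point of $S(\bar K)$, if $Y\in\bar K^N$ and $|Y_i|=\max_j|Y_j|>R$, then $|g_i(Y)|\geq|Y_i|$. Let $C\geq1$ be a bound for all $|\partial g_i/\partial Y_j|$ on the region $\max_j|Y_j|\leq R$.

Step 2. We construct a tubular neighborhood of $X$. The diagonal is open and closed in $X\times_SX$. On its complement, which is affinoid, the functions $y_i(x)-y_i(x')$ generate the unit ideal. Hence there is $0<\delta\leq1$ such that
\[
\max_i|y_i(x)-y_i(x')|\geq\delta
\]
for any two distinct $\bar K$-points $x,x'$ with the same image in $S(\bar K)$.

Let $v_1,\dots,v_N$ be new variables. By Lemma \ref{newton} over $B\langle v\rangle$, there are $\varpi\in K$ with $0<|\varpi|<1$ and $w\in B\langle v\rangle^N$ such that
\[
g(y+w)=\varpi v,\qquad |w|<\delta.
\]
Put $\tau=y+w\colon X\times\B^N\to\B^N\times S$. Both spaces are smooth over $S$ of relative dimension $N$, and $dg\circ d\tau=\varpi\cdot\mathrm{id}$. So $\tau$ is \'etale. If $\tau(x,v)=\tau(x',v')$, then applying $g$ gives $v=v'$, and the choice of $\delta$ gives $x=x'$. By Remark \ref{open}, $\tau$ is an open immersion.

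Step 3. We define $T$. Since $|p|<1$, there is a power $q>1$ of $p$ such that $|q|RC<|\varpi|$. Put
\[
G_i=g_i^q-\varpi^qY_i,\qquad T=\Sp A[Y]/(G_1,\dots,G_N).
\]
The part of highest degree of $G_i$ is $\epsilon^qY_i^{nq}$, so $A[Y]/(G)$ is finite over $A$.

Let $Y$ be a $\bar K$-point of $T$. If $|Y_i|=\max_j|Y_j|>R$, then $|g_i(Y)|^q\geq|Y_i|^q>|\varpi^qY_i|$, which is impossible. Thus $\max_j|Y_j|\leq R$, and $|g_i(Y)|^q\leq|\varpi|^qR$ for all $i$. It follows that
\[
\Bigl|q\,g_i^{q-1}\frac{\partial g_i}{\partial Y_j}\Bigr|\leq|q|\,|\varpi|^{q-1}RC<|\varpi|^q
\]
at this point. The Jacobian matrix of $(G_i)$, divided by $-\varpi^q$, is therefore congruent to the identity modulo the maximal ideal. Hence $T\to S$ is finite \'etale.

Step 4. We define $X'=\tau^{-1}(T)$. It is open in $T$, so it is \'etale over $S$ and therefore over $X$. As $G_i\circ\tau=\varpi^q(v_i^q-y_i-w_i)$, we have
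\[
X'=\Sp B\langle v\rangle/(v_i^q-y_i-w_i)_{1\leq i\leq N}.
\]
Consider the map
\[
\bigoplus_{0\leq a_1,\dots,a_N<q}B\langle z_1,\dots,z_N\rangle\,v^a\longrightarrow B\langle v\rangle,\qquad z_i\longmapsto v_i^q-y_i-w_i.
\]
If $w$ is replaced by $0$, it is an isometric isomorphism because $|y_i|\leq1$. Restoring $w$ changes it by an operator of norm at most $|w|<1$, so it is still an isomorphism. Reducing modulo the $z_i$ shows that $\mcO(X')$ is free of rank $q^N$ over $B$. Thus $X'\to X$ is finite \'etale and surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{etale}]
Take $X'$ and $T$ as above. Let $Q\to S$ be the finite \'etale space of subsets of the fibers of $T$, that is, the Weil restriction of $\{0,1\}\times T$ along $T\to S$. The map $X'\to T\times_SX$ is a monomorphism of finite \'etale $X$-spaces, so it is an open and closed immersion. It defines an $S$-morphism $X\to Q$, which is \'etale.

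On $\bar K$-points, this morphism sends $x$ to the subset $X'_x$ of the corresponding fiber of $T$. These subsets are non-empty because $X'\to X$ is surjective, and pairwise disjoint because $X'\to T$ is injective. Hence $X\to Q$ is injective on $\bar K$-points, and Remark \ref{open} applies.
\end{proof}

\begin{cor}\label{refine}
Let $\{X_i\to S\}$ be a finite, jointly surjective family of \'etale maps of affinoid varieties. There are a finite \'etale surjection $S'\to S$ and a finite covering of $S'$ by affinoid subdomains, each of which admits an $S$-morphism to some $X_i$.
\end{cor}

\begin{proof}
We may assume $S$ connected. Embed $X=\coprod X_i$ in a finite \'etale $S$-space $Q$, and choose a finite \'etale surjection $S'\to S$ over which $Q$ splits. Then $X\times_SS'$ is open in a disjoint union of copies of $S'$. Its connected components are affinoid subdomains of $S'$, and they cover $S'$.
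\end{proof}

\begin{rmk}
Suppose that $K$ is a finite extension of $\mathbb Q_p$, and consider a $p$-adic local system on $S$. If its pull-back to some \'etale covering is semistable at all classical points, then by Corollary \ref{refine} the same holds on one finite \'etale cover. On affinoids, the \'etale and the finite \'etale forms of the pointwise relative monodromy question of Liu and Zhu \cite{lz} are thus equivalent. See \cite{du} for recent work using \'etale coverings.
\end{rmk}

\begin{cor}\label{pi1}
If $X\to S$ is \'etale and both spaces are connected, then the map of profinite \'etale fundamental groups $\pi_1(X)\to\pi_1(S)$ is injective.
\end{cor}

\begin{proof}
Let $Y\to X$ be finite \'etale. By the theorem, $Y$ is open in a finite \'etale $S$-space $Q$. Then $Y$ is a subcover of $Q\times_SX$, so the kernel of $\pi_1(X)\to\pi_1(S)$ acts trivially on the geometric fiber of $Y$. This holds for all $Y$, so the kernel is trivial.
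\end{proof}

\section{Global compactifications in positive characteristic}
\label{secglob}

We now suppose that $K$ has characteristic $p>0$.

\begin{thm}\label{global}
Suppose that $d\geq1$ and that there is an \'etale $S$-morphism $X\to\A^{d,\an}\times S$. Then there are a complete intersection $P\subset\PP^N_A$, smooth over $A$ of relative dimension $d$, and an open immersion $X\to P^{\an}$ over $S$.
\end{thm}

The plan is to perturb the equations of $X$ while keeping a Jacobian minor equal to $1$. This excludes singularities at finite distance. The next lemma shows that enough freedom remains to exclude them at infinity as well.

Fix variables $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_c)$ with $c\geq1$, and a homogenizing variable $x_0$. For $1\leq i\leq c$ put
\[
R_i=K[x,y_1,\dots,y_{i-1},y_i^p,\dots,y_c^p].
\]
For a positive multiple $n$ of $p$, let $\Lambda_i$ be the space of forms $H'+x_0H''$ with $H',H''\in R_i$ homogeneous of degrees $n$ and $n-1$.

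\begin{lemma}\label{infinity}
For $(H_1,\dots,H_c)$ in a non-empty Zariski open subset of $\prod\Lambda_i$, the differentials $dH_1,\dots,dH_c$ are linearly independent at every non-zero geometric solution of $x_0=H_1=\dots=H_c=0$.
\end{lemma}

\begin{proof}
For each geometric point $z$ of the hyperplane $\{x_0=0\}\cong\PP^{d+c-1}$, we bound the codimension of the set of tuples for which the statement fails at $z$.

Suppose first that $x(z)=0$. Such points form a space of dimension $c-1$. Every $\Lambda_i$ contains all the forms $y_j^n$, so the conditions $H_i(z)=0$ already have codimension $c$.

Suppose now that $x(z)\neq0$, say $x_1(z)\neq0$. The form $x_1^n\in\Lambda_i$ does not vanish at $z$, so the conditions $H_i(z)=0$ again have codimension $c$. The forms in $\Lambda_i$ vanishing at $z$ include $x_0x_1^{n-1}$ and $x_1^{n-1}l$, where $l$ is any linear form in $x,y_1,\dots,y_{i-1}$ with $l(z)=0$. Their differentials at $z$ span a space of dimension $d+i-1$. For fixed $H_1,\dots,H_{i-1}$, the further condition
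\[
dH_i(z)\in\langle dH_1(z),\dots,dH_{i-1}(z)\rangle
\]
therefore has codimension at least $d$. Linear dependence implies this condition for some $i$. The total codimension is thus at least $c+d$, whereas $z$ varies in dimension $c+d-1$.

In both cases the union of the bad sets is not Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
After scaling, the given \'etale map is a map $x\colon X\to\B^d\times S$. Complete it to a closed immersion $(x,y)\colon X\to\B^{d+c}\times S$ with $c\geq1$.

Let $B'\subset B$ be the image of $A\langle x,y_1^p,\dots,y_c^p\rangle$. Then $B$ is finite over $B'$ and $B^p\subset B'$. The module $\Omega^1_{B/B'}$ is generated by the $dy_j$, which satisfy $\sum_j(\partial f/\partial y_j)dy_j=0$ for every $f$ in the ideal of $X$. As $X$ is \'etale over $\B^d\times S$, this module vanishes. So $\Spec B\to\Spec B'$ is finite, unramified and universally injective. It is therefore a closed immersion, and $B'=B$.

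We can thus write $y_i=h_i(x,y_1^p,\dots,y_c^p)$ in $B$, with $h_i$ a convergent series over $A$. The elements $y_i-h_i$ of $A\langle x,y\rangle$ form a transverse equation of type (a). By Proposition \ref{perturb} we may assume that the $h_i$ are polynomials, at the cost of changing the embedding.

Choose a multiple $n$ of $p$ such that all $y_i-h_i$ have total degree at most $n-2$ in $(x,y)$. Since balls are Zariski dense, we can choose $(H_i)$ as in Lemma \ref{infinity} with arbitrarily small coefficients in $K$. Put
\[
G_i=y_i-h_i(x,y_1^p,\dots,y_c^p)+H_i(1,x,y),
\]
and let $P\subset\PP^{d+c}_A$ be defined by the homogenizations of the $G_i$ in degree $n$. By Proposition \ref{perturb}, $X$ is open in $P^{\an}$.

It remains to apply the Jacobian criterion. The matrix $(\partial G_i/\partial y_j)$ is triangular with diagonal entries $1$, so $P$ is smooth over $A$ where $x_0\neq0$. The homogenization of $G_i$ is congruent to $H_i$ modulo $x_0^2$. Along $x_0=0$ it therefore has the same value and the same differential as $H_i$, and Lemma \ref{infinity} gives smoothness there.
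\end{proof}

\section{On the hypotheses}
\label{secex}

We first explain why the base has to be shrunk in Theorem \ref{main}.

\begin{prop}
Theorem \ref{etale} fails over every field $K$ of residue characteristic zero.
\end{prop}

\begin{proof}
Consider the \'etale map $\Sp K\langle t^{\pm1}\rangle\to\B^1$ given by $t\mapsto t^2$. We may assume $K$ algebraically closed. In residue characteristic zero, every finite \'etale cover of $\B^1$ splits \cite[Section 6.3]{berk}. A connected open subset of such a cover maps injectively to $\B^1$, and our map is not injective.
\end{proof}

Next we show that the source has to be affinoid, even when $S$ is a point. The mechanism is familiar from compact complex surfaces, and we claim no originality for it. We use Kiehl's coherence theorem and the Stein factorization for proper maps \cite[Section 9.6.3]{BGR}, together with rigid GAGA for projective curves.

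\begin{prop}
Over any $K$ there is a smooth, quasi-compact, separated rigid surface which is not open in any proper rigid variety.
\end{prop}

\begin{proof}
Let $k_0$ be the prime field of $K$. The series $\sum a_j(\pi t)^j$ with $a_j\in\{0,1\}$ form an uncountable subset of $k_0[[\pi t]]$, so fifteen of them are algebraically independent over $k_0$. Comparing coefficients shows that they remain so over every extension of $K$. Add a small non-zero multiple of these series to the coefficients of a smooth plane quartic. We get a smooth family $f\colon X\to\B^1$ of plane quartics $C_t=\{F_t=0\}$ whose coefficients are algebraically independent.

Suppose that $X$ is open in a proper $\bar X$. We may assume $K$ algebraically closed. Choose distinct points $t_1,\dots,t_m$ with $m>\dim H^1(\bar X,\mcO)$. The curves $C_{t_i}$ are Cartier divisors on $\bar X$ with trivial normal bundle. The sequence
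\[
0\to\mcO_{\bar X}\to\mcO_{\bar X}\Bigl(\sum C_{t_i}\Bigr)\to\bigoplus\mcO_{C_{t_i}}\to0
\]
gives a meromorphic function $g$ with a pole along one of them, say $C_{t_1}$. Its polar part along each $C_{t_i}$ is constant, so $g$ is a morphism $\bar X\to\PP^{1,\an}$. On $X$ it is a function of $t$ with simple poles.

By quasi-compactness, $|g|$ is bounded outside $X$. The preimage of a small disc around $\infty$ is therefore a disjoint union of sets $f^{-1}(D_i)$, with $D_i$ a small disc around $t_i$. Let $h\colon\bar X\to\Gamma$ be the Stein factorization of $g$. Then $\Gamma$ is finite over $\PP^1$, hence algebraic. It contains $D_1$ as an open subset, and $h$ coincides with $f$ above $D_1$.

The sheaves $\mcE_j=h_*((\Omega^2_{\bar X})^{\otimes j})$ and the multiplication $\mu\colon\Sym^4\mcE_1\to\mcE_4$ are algebraic. A plane quartic is canonically embedded, so over $D_1$ the sheaf $\mcE_1$ is free of rank $3$ and $\ker\mu$ is generated by $F_t$. Trivialize $\mcE_1$ and $\ker\mu$ on a Zariski neighborhood $U$ of $t_1$ in $\Gamma$. This gives a quartic form with coefficients in $\mcO(U)$ which is $\GL_3$-equivalent to $F_t$ at infinitely many points $t$.

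These forms $F_t$ lie in the image of a morphism $\GL_3\times U\to\A^{15}$, which has dimension at most $10$. Some non-zero polynomial in the coefficients of $F_t$ thus has infinitely many zeros on $\B^1$, and so vanishes identically. This contradicts algebraic independence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{achinger} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. 210 (2017).
\bibitem{berk} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{du} H. Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.
\bibitem{elkik} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'ENS 6 (1973).
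\bibitem{garuti} M. Garuti, \emph{Prolongement de rev\^etements galoisiens en g\'eom\'etrie rigide}, Compositio Math. 104 (1996).
\bibitem{huber} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{kedlaya} K. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. 14 (2005).
\bibitem{kobak} M. Kobak, \emph{Compactifications of rigid analytic spaces through formal models}, arXiv:2306.09141.
\bibitem{lz} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).
\bibitem{lut} W. L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic geometry}, Math. Ann. 286 (1990).
\bibitem{nash} J. Nash, \emph{Real algebraic manifolds}, Ann. of Math. 56 (1952).
\bibitem{vdp} M. van der Put, \emph{The class group of a one-dimensional affinoid space}, Ann. Inst. Fourier 30 (1980).
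\bibitem{scholze} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem{stout} E. L. Stout, \emph{Algebraic domains in Stein manifolds}, Contemp. Math. 32 (1984).
\bibitem{tognoli} A. Tognoli, \emph{Su una congettura di Nash}, Ann. Scuola Norm. Sup. Pisa 27 (1973).
\end{thebibliography}

\end{document}
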